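\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\allowdisplaybreaks

\begin{document}
\title[The sixth moment in short intervals]{The sixth moment of the Riemann zeta function\\ in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditional lower bounds, with explicit constants, for the sixth moment of the Riemann zeta function on every interval $[T,T+T^\theta]$ with $\theta>2/3$. The constant $34.4$ obtained by Durkan and Page for $[0,T]$ is exceeded as soon as $\theta\ge 13/15$. Our constant tends to $41.589\ldots$ as $\theta\to1$, against the conjectured $42$. For the full interval, Wang's constant $41.801\ldots$ remains larger. We also raise each of the eight joint moment constants of Durkan and Page above $95\%$ of its conjectured value.
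\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sixth is the first even moment of the zeta function for which no asymptotic formula is known. Conrey and Ghosh \cite{CG} conjectured that
\[
\int_0^T|\zeta(\half+it)|^6\,dt\sim42c_3T(\log T)^9,\qquad
c_3=\frac{a_3}{9!},\quad a_3=\prod_p\Big(1-\frac1p\Big)^4\Big(1+\frac4p+\frac1{p^2}\Big),
\]
and the random matrix model of Keating and Snaith \cite{KS} predicts the same constant.

Lower bounds with a smaller number in place of $42$ can be proved unconditionally. Following work of Conrey--Ghosh, Soundararajan \cite{So} and Page, the value $34.4$ was reached by Durkan and Page \cite{DP}. It has since been raised to $41.008$ by Fraccaro, to $41.6406$ by O'Neill, Kirkby, Astra and Fable, to $41.77365$ by Bronder, and to $41.8014$ by Wang \cite{Wa}, whose proof uses a computer-generated certificate. We quote the first three of these from \cite{Wa}.

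These results concern an interval whose length is comparable with its height. On $[T,T+T^\theta]$ with $\theta<1$ one still expects the constant $42$. The theorem of Balasubramanian and Ramachandra \cite{BR} on Titchmarsh series gives the constant $\theta^9$ there. Our aim is to recover most of the conjectured value in such intervals.

\subsection{Setup and statement of main results}
Throughout we write
\[
\alpha=2-\tfrac32\theta,\qquad \beta=\tfrac32-\theta .
\]

\begin{thm}\label{thm:main}
Fix $2/3<\theta\le1$. Uniformly for $T^\theta\le H\le T$ we have
\[
\int_T^{T+H}|\zeta(\half+it)|^6\,dt\ge(C(\theta)+o(1))c_3H(\log T)^9,
\]
where
\[
C(\theta)=\begin{cases}42-21\alpha^8(3+4\alpha),&6/7\le\theta\le1,\\
42-42\alpha^8(9-8\alpha)+21(2\theta-1)^9,&2/3<\theta\le6/7.\end{cases}
\]
\end{thm}

Some values, rounded down, are
\[
\begin{array}{c|cccccc}
\theta&3/4&4/5&13/15&9/10&19/20&1\\\hline
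C(\theta)&13.17&23.89&34.97&38.25&40.67&41.58
\end{array}
\]
Thus \cite[Theorem 1]{DP} holds, with a larger constant, on every interval $[T,T+T^{13/15}]$.

We have not been able to reach $42$, and at $\theta=1$ the theorem does not improve Wang's constant. The new part is the range $\theta<1$, about which the bounds on $[0,T]$ give no information.

For joint moments the method gives new constants on the full interval as well.

\begin{thm}\label{thm:joint}
There is a $\theta_0<1$ with the following property. Let $\nu=(\nu_1,\nu_2,\nu_3)$ be a triple in the table below, and put $r=\nu_1+\nu_2+\nu_3$. Uniformly for $T^{\theta_0}\le H\le T$ we have
\[
\int_T^{T+H}\prod_{j=1}^3|\zeta^{(\nu_j)}(\half+it)|^2\,dt\ge(C_\nu+o(1))c_3H(\log T)^{9+2r}.
\]
The same holds for the integral over $[0,T]$, with $H=T$.
\end{thm}
\[
\begin{array}{c|c|c|c}
\nu&\text{bound in \cite{DP}}&C_\nu&\text{conjectured value}\\\hline
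(0,0,1)&7.828&10.66&10.8\\
(0,1,1)&2.216&2.74&2.7833\ldots\\
(0,0,2)&2.448&3.67&3.7333\ldots\\
(1,1,1)&0.549&0.704&0.7194\ldots\\
(0,2,2)&0.286&0.3209&0.3370\ldots\\
(1,1,2)&0.175&0.244&0.2504\ldots\\
(1,2,2)&0.0726&0.0856&0.0880\ldots\\
(2,2,2)&0.0231&0.0303&0.03136\ldots
\end{array}
\]
The conjectures are due to Hughes and to Keating and Wei; see \cite[Section 1.1]{DP}. For $H=T$, bounds of this kind could also be derived from \cite[Proposition 3.1]{Wa}, but we have not seen them recorded.

\subsection{Amplified moments}
Let $Z(t)=e^{i\vartheta(t)}\zeta(\half+it)$ be Hardy's function. We compare $Z^3$ with amplifiers that are averages of products of three shifted copies of $Z$. Two ideas are taken from earlier work.
\begin{itemize}
\item The description of such an amplifier by a function on a Weyl chamber, and the differential operator that produces a prescribed function, are due to O'Neill, Kirkby, Astra and Fable; see \cite[Section 2]{Wa}.
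\item As in \cite{Wa}, we may assume an upper bound of the right order, and we treat the six shifted factors symmetrically.
\end{itemize}
The new input is the evaluation of the amplified moments in short intervals. We reduce all of them to one sum of Kloosterman fractions, using the Estermann function as in Conrey \cite{Co}. This sum is then bounded with the Kuznetsov formula, or with the fourth moment of Dirichlet $L$-functions. The spectral argument is a version, for growing level, of Iwaniec's treatment \cite{Iw} of the fourth moment on intervals of length $T^{2/3}$. Exceptional eigenvalues are handled by Watt's theorem \cite{Wt}, as in \cite{BBLR,BCR}.

\subsection{Amplified moment results}
From now on fix $2/3<\theta<1$, unless stated otherwise, and put
\[
H=T^\theta,\qquad U=T/H,\qquad L=\log(T/2\pi),\qquad s=\half+it .
\]
Fix a small $\delta_0>0$ and a non-zero smooth function $0\le\Phi\le1$ supported in $[2\delta_0,1-2\delta_0]$. Set $w(t)=\Phi((t-T)/H)$ and $\mathcal N=a_3L^9\int w$. The shifted sixth moment is
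\[
F_T(u)=\frac1{\mathcal N}\int w(t)\prod_{j=1}^6Z(t+u_j/L)\,dt\qquad(u\in\R^6).
\]
The recipe of \cite{CFKRS} predicts that $F_T(u)$ tends to $F_0(u)=G(iu)$, where
\begin{equation}\label{eq:G}
G(z)=\sum_{\substack{I\subset\{1,\dots,6\}\\|I|=3}}G_I(z),\qquad
G_I(z)=\frac{\exp\big(\half\sum_{j\in I}z_j-\half\sum_{k\notin I}z_k\big)}{\prod_{j\in I,\,k\notin I}(z_j-z_k)} .
\end{equation}
For $f\in C_c^\infty(\R^d)$ put $\tilde f(z)=\int f(y)e^{-z\cdot y}dy$ and $\hat f(u)=(2\pi)^{-d}\tilde f(iu)$, so that $f(y)=\int\hat f(u)e^{iu\cdot y}du$. The \emph{spectrum} of a bounded function $D$ is the support of the distribution $f\mapsto\int\hat fD$.

\begin{thm}\label{thm:spec}
Let $T\to\infty$ through a sequence on which
\begin{equation}\label{eq:hyp}
\int_{T+\delta_0H}^{T+(1-\delta_0)H}|\zeta(\half+it)|^6\,dt\ll HL^9 .
\end{equation}
On a subsequence, $F_T$ converges pointwise to a bounded continuous function $F$, and the spectrum of $F-F_0$ is contained in
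\[
\Big\{y\in\R^6:\ \sum_j y_j=0,\quad|y_j-y_k|\le\alpha\ \text{ and }\ |y_j+y_k|\le\beta\ \text{ for all }j\ne k\Big\}.
\]
\end{thm}

Assumption \eqref{eq:hyp} costs nothing in a proof of a lower bound. As $\theta\to1$, the boundary of this set passes through $(\frac14,0,0,0,0,-\frac14)$. That point corresponds to the limiting length $T^{1/4}$ in the twisted fourth moment \cite{BBLR}, and it is the main obstacle to further progress.

\subsection{Structure of the paper}
Section \ref{sec:lemmas} contains the lemmas we need, and Section \ref{sec:red} constructs the limit $F$. Section \ref{sec:kl} bounds the sums of Kloosterman fractions. Theorem \ref{thm:spec} is proved in Section \ref{sec:amp}, and Theorems \ref{thm:main} and \ref{thm:joint} in Section \ref{sec:ded}.

\section{Preparatory Lemmas}\label{sec:lemmas}

The letter $J$ denotes an arbitrarily large fixed number, and a quantity is \emph{negligible} if it is $O_J(T^{-J})$. A \emph{weight of size} $X\ge1$ is a smooth function $f$ supported in $[X/2,X]$ with $f^{(j)}\ll_jX^{-j}$. We write $e(x)=e^{2\pi ix}$ and $\sigma_\gamma(k)=\sum_{d\mid k}d^\gamma$.

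We begin with the model. For $z\in\mathbb C^3$ let $\Delta(z)=\prod_{j<k}(z_j-z_k)$, and put
\[
\Omega=\{\lambda\in\R^3:\half>\lambda_1>\lambda_2>\lambda_3>-\half\},\qquad
h_z(\lambda)=\frac{\det(e^{z_j\lambda_k})}{\Delta(z)} .
\]
Let $Y$ be the conjugate of $\operatorname{diag}(\lambda)$ by a Haar-random unitary matrix. The Harish-Chandra--Itzykson--Zuber formula \cite{IZ} states that
\begin{equation}\label{eq:hciz}
h_z(\lambda)=h_0(\lambda)\,\E\exp(z_1Y_{11}+z_2Y_{22}+z_3Y_{33}),\qquad h_0(\lambda)=\half\Delta(\lambda).
\end{equation}
The next lemma is essentially \cite[Lemma 4.1]{Wa}.

\begin{lemma}\label{lem:model}
For $z',z''\in\mathbb C^3$ we have $G(z',z'')=\int_\Omega h_{z'}h_{-z''}\,d\lambda$. In particular $G$ is entire, and it is bounded when the real parts of its arguments are bounded.
\end{lemma}

\begin{proof}
Write $z=(z',z'')$ and $\xi_j=e^{z_j}$. Andr\'eief's identity gives
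\[
e^{\sum z_j/2}\int_\Omega h_{z'}h_{-z''}\,d\lambda=\frac{D_1}{\Delta(z')\Delta(-z'')},\qquad
D_1=\det\Big(\frac{\xi_j-\xi_k}{z_j-z_k}\Big)_{j\le3<k}.
\]
Let $D_2$ be the $6\times6$ determinant with rows $(\xi_jz_j^2,\xi_jz_j,\xi_j,z_j^2,z_j,1)$. Laplace expansion gives $e^{\sum z_j/2}G(z)=D_2/\prod_{j<k}(z_j-z_k)$.

Now regard the $\xi_j$ as independent variables. In both halves of $D_2$, replace the monomials by the Lagrange basis $\ell_1,\ell_2,\ell_3$ for the nodes $z_1,z_2,z_3$. Subtract $\xi_j$ times column $j+3$ from column $j$. The matrix becomes block triangular, with blocks the identity and $((\xi_k-\xi_j)\ell_j(z_k))_{j\le3<k}$. Hence $D_2/D_1$ does not depend on the $\xi_j$. By Cauchy's determinant, the coefficients of $\xi_1\xi_2\xi_3$ in our two expressions both equal $\prod_{j\le3<k}(z_j-z_k)^{-1}$. This proves the identity, and the rest follows from \eqref{eq:hciz}.
\end{proof}

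It is clear from \eqref{eq:G} that $F_0$ is real, symmetric, and unchanged by a common translation of its six arguments.

Next we need a formula for the twisted second moment in a short interval.

\begin{lemma}\label{lem:second}
Fix a real $u\ne0$ and let $\gamma=iu/L$. For coprime $m,n\le T$ we have
\begin{multline*}
\int w(t)\zeta(s+\gamma)\zeta(1-s)\Big(\frac nm\Big)^{it}dt
=\frac1{\sqrt{mn}}\Big\{\mathcal G(0)\zeta(1+\gamma)n^{-\gamma}+\mathcal G(\gamma)\zeta(1-\gamma)m^{\gamma}\\
+n^{-\gamma}\sum_\pm\sum_{k\ge1}\sigma_\gamma(k)e\Big(\pm\frac{k\bar m}n\Big)W_\pm\Big(\frac k{mn}\Big)\Big\}+O(T^{-10}),
\end{multline*}
where
\[
W_\pm(x)=\frac1{2\pi i}\int_{(2)}\mathcal G(z)\Gamma_\pm(z)x^{-z}\,dz .
\]
The functions $\mathcal G$ and $\Gamma_\pm$ are independent of $m,n$. The first is entire and the others are holomorphic for $\Re z>0$. We have $\mathcal G(0)\sim\int w$ and $\mathcal G(\gamma)\sim e^{-iu}\int w$. In fixed closed strips within $\Re z>0$,
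\begin{equation}\label{eq:Gbounds}
\mathcal G(z)\ll HT^{-\Re z}(1+|z|/U)^{-J},\qquad\Gamma_\pm(z)\ll|z|^{2\Re z-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\zeta(1-s)=\chi(1-s)\zeta(s)$. Let $\rho$ be a fixed smooth cutoff equal to $1$ on $[0,1]$. Mellin inversion and a shift of the contour to the left show that, for $t\asymp T$, the product $\zeta(s)\zeta(s+\gamma)$ differs negligibly from $\sum_k\sigma_{-\gamma}(k)k^{-s}\rho(k/T^3)$.

We claim that for $x>0$,
\[
\int w(t)\chi(1-s)x^{-s}\,dt=e(-x)g(x)+O(x^{-1/2}T^{-20}),
\]
where $g$ is supported in $[T/2\pi,(T+H)/2\pi]$ and
\[
g^{(j)}\ll_jH^{-j},\qquad g(x)=2\pi w(2\pi x)+O(U^2/T).
\]
By Stirling's formula, $\chi(1-s)=(t/2\pi e)^{it}e^{-i\pi/4}(1+\kappa(t))$ with $\kappa^{(j)}(t)\ll t^{-j-1}$. If $2\pi x\notin[T/2,2T]$, the claim follows by integration by parts. Otherwise put $t=2\pi xv$. The integral becomes
\[
2\pi e^{-i\pi/4}x^{1/2}e(-x)\int w(2\pi xv)(1+\kappa(2\pi xv))\,e\big(x(v\log v-v+1)\big)\,dv .
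\]
The $j$th derivative of the amplitude is $O(U^j)$. So the stationary phase expansion at $v=1$, taken to $J$ terms, has error $O((U^2/T)^J)$ by \cite[Theorem 7.7.5]{Ho}. The sum of these terms is a function $g$ with the stated properties.

Up to $O(T^{-10})$, the integral in the lemma is therefore
\[
\Big(\frac mn\Big)^{1/2}\sum_k\sigma_{-\gamma}(k)e\Big(-\frac{km}n\Big)g\Big(\frac{km}n\Big)
=\frac1{2\pi i}\int_{(2)}\mathcal G(1-z)\Big(\frac nm\Big)^{z-1/2}D_{-\gamma}\Big(z,-\frac mn\Big)dz .
\]
Here $\mathcal G(z)=\int g(x)x^{-z}dx$, and $D_\gamma(z,x)=\sum_k\sigma_\gamma(k)e(kx)k^{-z}$ is the Estermann function. By \cite[Lemma 3.7]{Mo}, the only poles of $D_{-\gamma}(z,-m/n)$ are at $1$ and $1-\gamma$, with residues $n^{-1-\gamma}\zeta(1+\gamma)$ and $n^{-1+\gamma}\zeta(1-\gamma)$. The same lemma gives
\[
D_{-\gamma}\Big(1-z,-\frac mn\Big)=n^{2z-1-\gamma}\sum_\pm\Gamma_\pm(z)D_\gamma\Big(z,\pm\frac{\bar m}n\Big),
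\]
where $\Gamma_+$ and $\Gamma_-$ are the products of $2(2\pi)^{\gamma-2z}\Gamma(z)\Gamma(z-\gamma)$ with $\cos\pi(z-\gamma/2)$ and $\cos(\pi\gamma/2)$ respectively. Moving the line to $\Re z=-1$ yields the formula. The assertions about $\mathcal G$ follow from those about $g$, and the bound for $\Gamma_\pm$ is Stirling's formula.
\end{proof}

The following lemma is where the length of the interval enters the spectral theory.

\begin{lemma}\label{lem:kuz}
Fix $\eps>0$. Let $(a,b)=1$, $R\ge T^\eps$ and $X\ll1$, with $a,b,R,K,\Lambda,X^{-1}\le T^{O(1)}$. Let $\phi$ be smooth and supported on $x\asymp X$, with $x^j\phi^{(j)}(x)\ll_j1$. Let $\kappa_k$ and $\rho_\ell$ be supported on positive integers $k\asymp K$ and $\ell\asymp\Lambda$. Writing $x=4\pi\sqrt{k\ell}/(bc\sqrt a)$, we have
\begin{multline*}
\int_{R\le|\tau|\le2R}\bigg|\sum_{k,\ell}\kappa_k\rho_\ell\sum_{(c,a)=1}\frac{S(k\bar a,\pm\ell;bc)}{bc\sqrt a}\phi(x)x^{-2i\tau}\bigg|\,d\tau\\
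\ll T^\eps R^{-1/2}\Big(R^2+\frac K{ab}\Big)^{1/2}\Big(R^2+\frac\Lambda{ab}\Big)^{1/2}\|\kappa\|_2\|\rho\|_2 .
\end{multline*}
Only finitely many derivatives of $\phi$ are used.
\end{lemma}

\begin{proof}
Up to a unimodular factor depending on $\ell$, these are the Kloosterman sums for the cusps $\infty$ and $1/b$ of $\Gamma_0(ab)$. We apply the Kuznetsov formula \cite[Theorem 1]{DI}. The weight attached to each form is the integral of $\phi(x)x^{-2i\tau}\,dx/x$ against a kernel. Up to constants, this kernel is
\[
\frac{J_{2iv}(x)-J_{-2iv}(x)}{\sinh\pi v}\qquad\text{or}\qquad\cosh(\pi v)K_{2iv}(x)
\]
for Maass forms and Eisenstein series of spectral parameter $v$. It is $J_{j-1}(x)$ for holomorphic forms of weight $j$. By the large sieve \cite[Theorem 2]{DI} and Cauchy--Schwarz, the part of the spectrum with $|v|,j\le V$, where $V\ge1$, contributes at most its largest weight times
\[
O\big(T^\eps(V^2+K/ab)^{1/2}(V^2+\Lambda/ab)^{1/2}\|\kappa\|_2\|\rho\|_2\big).
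\]

Since $x\ll1$, we may expand the kernels in their power series and integrate by parts term by term. For real $|v|\ge1$ we have $|\Gamma(1+2iv)\sinh\pi v|\asymp|v|^{1/2}$, so the weight is
\[
\ll|v|^{-1/2}\big(1+\big||v|-|\tau|\big|\big)^{-J}.
\]
Its integral over $\tau$ is $O(R^{-1/2}(1+|v|/R)^{-10})$.

For $|v|\le1$, including the exceptional values, every $x\,d/dx$ derivative of the kernel is $O(x^{-1})$. The weight is then $O(X^{-1}R^{-J})$, which is negligible. For holomorphic forms the weight is $O(R^{-J}j^{-10})$. Summing over dyadic $V$ proves the lemma.
\end{proof}

We quote Watt's theorem \cite{Wt} in the form given in \cite[Proposition 3]{BCR}.

\begin{lemma}\label{lem:watt}
Let $f_1,f_2,f_3,f_4$ be weights of sizes $K_1,K_2,V,P$. Let $x_a$ and $y_b$ be bounded sequences supported in $[A/2,A]$ and $[B/2,B]$. Put $K=K_1K_2$ and $X=(ABVP/K)^{1/2}$. Suppose that for some $\eps_1>0$,
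\[
X\gg(ABVP)^{\eps_1},\qquad(AB)^2\ge\max\Big(K_1^2K_2,\ \frac{BP}V(ABVP)^{\eps_1}\Big).
\]
Then
\begin{multline*}
\sum_{k_1,k_2}\ \sum_{(av,bc)=1}x_ay_bf_1(k_1)f_2(k_2)f_3(v)f_4(c)\,e\Big(\pm\frac{k_1k_2\overline{av}}{bc}\Big)\\
\ll(KABVP)^{20\eps_1}KA(V+BX)\Big(1+\frac K{AB}\Big)^{1/2}\Big(1+\frac P{AV}\Big)^{1/2}\Big(1+\frac{K_1P^2}{A^3B^2}\Big)^{1/4}.
\end{multline*}
\end{lemma}

The implied constant involves finitely many derivatives of the weights, their number depending on $\eps_1$. Twisting the weights by $x^{\pm i\tau}$ therefore costs at most a fixed power of $1+|\tau|$.

Finally, we separate common divisors with the identity
\begin{equation}\label{eq:split}
\mathbf 1_{g\mid m_1m_2}=\sum_{g_1g_2=g}\ \sum_{d\mid g_2}\mu(d)\,\mathbf 1_{g_1d\mid m_1}\mathbf 1_{g_2\mid m_2}.
\end{equation}
It follows on putting $g_1=(g,m_1)$ and detecting $(m_1/g_1,g_2)=1$ by M\"obius inversion.

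\section{Some initial reductions}\label{sec:red}

In this section we assume \eqref{eq:hyp}. Put $\|Q\|=(\mathcal N^{-1}\int w|Q|^6)^{1/6}$, and write $Q_1\approx Q_2$ if $\|Q_1-Q_2\|\to0$. By \eqref{eq:hyp} and the convexity bound,
\begin{equation}\label{eq:dom}
\|Z(\cdot+u/L)\|\ll1\quad(|u|\le H),\qquad\|Z(\cdot+u/L)\|\ll1+|u|\quad(u\in\R).
\end{equation}
With H\"older's inequality, this justifies dominated convergence in all integrals over the shifts below. For $f\in C_c^\infty(\R)$ define
\[
Z_f(t)=\int\hat f(u)Z(t+u/L)\,du .
\]
Fix $\varphi_0\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$, and let $\varphi_j(y)=(\half-y)^j\varphi_0(y)$.

\begin{lemma}\label{lem:poly}
For fixed $f$ we have
\[
Z_f(t)\approx e^{i\vartheta(t)}\sum_m\frac{f(\half-\frac{\log m}L)}{m^{1/2+it}}\approx e^{-i\vartheta(t)}\sum_n\frac{f(\frac{\log n}L-\half)}{n^{1/2-it}} .
\]
Moreover $Z_{\varphi_j}(t)\approx(-L)^{-j}e^{i\vartheta(t)}\zeta^{(j)}(s)$, and uniformly for bounded $u$,
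\[
Z_{\varphi_0}(t+u/L)\approx Z(t+u/L)\approx e^{i\vartheta(t)+iu/2}\zeta(s+iu/L).
\]
\end{lemma}

\begin{proof}
Near the support of $w$ we have $\vartheta'=L/2+O(1/U)$. Hence, for all real $u$,
\[
Z(t+u/L)=e^{i\vartheta(t)+iu/2}\zeta(s+iu/L)\big(1+O(|u|/U)\big).
\]
By \eqref{eq:dom} it follows that
\[
Z_f(t)\approx\frac{e^{i\vartheta(t)}}{2\pi i}\int_{(0)}\tilde f(z)e^{z/2}\zeta(s+z/L)\,dz .
\]
Move the line to $\Re z=L$ and expand the Dirichlet series. The pole lies at height $-tL$, so its residue is negligible. This gives the first formula. The second follows in the same way from $Z(t)=e^{-i\vartheta(t)}\zeta(1-s)$.

For $x\ge T^2$ we have $\zeta(s)=\sum_{m\le x}m^{-s}-x^{1-s}/(1-s)+O(x^{-\Re s})$. Average this over $x$ against $-\frac d{dx}\varphi_0(\half-\frac{\log x}L)$, and integrate the middle term by parts. We obtain
\[
\sum_m\varphi_0\Big(\frac12-\frac{\log m}L\Big)m^{-s}=\zeta(s)+O(1/T),
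\]
and this remains true when $s$ is moved by $O(1/L)$. The remaining assertions follow, using Cauchy's formula for the derivatives.
\end{proof}

\begin{lemma}\label{lem:limit}
On a subsequence, $F_T$ converges pointwise to a bounded continuous function $F$. This function is real, symmetric, and unchanged by a common translation of its arguments. It is a positive semidefinite kernel on $\R^3\times\R^3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:poly}, locally uniformly in $u$,
\[
F_T(u)=\int F_T(v)\prod_{j=1}^6\hat\varphi_0(v_j-u_j)\,dv+o(1).
\]
By \eqref{eq:dom}, these integrals are bounded and equicontinuous on compact sets. The Arzel\`a--Ascoli theorem gives a continuous limit, and \eqref{eq:dom} shows that it is bounded. A fixed common translation of the shifts changes $w$ by $O(1/H)$, and so changes $F_T$ by $O(1/H)$. The other properties hold for every $F_T$.
\end{proof}

\section{Sums of Kloosterman fractions}\label{sec:kl}

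Let $d_1,d_2$ be positive integers, and let $\mathcal W$ be a product of six weights in the variables $k_1,k_2,m_1,m_2,n_1,n_2$, of sizes $K_1,K_2,M_1,M_2,N_1,N_2$. With
\[
k=k_1k_2,\qquad m=d_1m_1m_2,\qquad n=d_2n_1n_2,
\]
define
\[
\Sigma(\tau)=\sum_{\substack{k_1,k_2,m_1,m_2,n_1,n_2\\(m,n)=1}}\mathcal W\cdot\Big(\frac{mn}k\Big)^{i\tau}e\Big(\pm\frac{k\bar m}n\Big).
\]
We put
\[
K=K_1K_2,\quad A=d_1M_1,\quad B=d_2N_1,\quad M=AM_2,\quad N=BN_2,\quad Q=AB .
\]

\begin{prop}\label{prop:kl}
Let $\delta>0$. Let $\eta>0$ be small in terms of $\delta$, and let $\eps>0$ be small in terms of $\eta$ and $\theta$. Suppose that $M,N\ll T^{5/6}$, and that one of the following holds:
\begin{itemize}
\item[(a)] $Q\ll T^{1-\alpha-\delta}$ and $M_2N_2\ll T^{1+\eta}$;
\item[(b)] $N\ll T^{1-\beta-\delta}$.
\end{itemize}
Then
\begin{equation}\label{eq:goal}
\int|\Sigma(\tau)|\,d\tau\ll T^{-\eta}(TKMN)^{1/2}
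\end{equation}
in each of the two ranges
\begin{align*}
\text{high:}\quad&T^\eps\le|\tau|\le UT^\eps,&K&\ll MNU^2T^{3\eps-1};\\
\text{low:}\quad&|\tau|\le3T^\eps,&K&\ll MNT^{3\eps-1}.
\end{align*}
\end{prop}

\subsection{Proof in case (a)}
We have $e(k\bar m/n)=e(-k\bar n/m)e(k/mn)$, and $k/mn\ll T^{-1/4}$. Expanding the last factor in its Taylor series allows us to interchange $m$ and $n$. The hypotheses are symmetric, so we may assume that $N_2/M_2\le(A/B)^{1/2}$. In particular,
\begin{equation}\label{eq:orient}
N_2\le AM_2,\qquad N_2^2\ll T^{1+\eta}(A/B)^{1/2}.
\end{equation}
Put $a=d_1m_1$ and $b=d_2n_1$, and write the weight of $m_2$ as $f(m_2/M_2)$. Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{(m_2,n)=1}f\Big(\frac{m_2}{M_2}\Big)m_2^{i\tau}e\Big(\pm\frac{k\overline{am_2}}n\Big)
=\frac1n\sum_{\ell\in\mathbb Z}S(\pm k\bar a,\ell;n)\int f\Big(\frac v{M_2}\Big)v^{i\tau}e\Big(-\frac{\ell v}n\Big)dv .
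\end{equation}

\emph{The high range.} Restrict to $R\le|\tau|\le2R$, where $T^\eps\le R\le UT^\eps$. Integration by parts lets us insert a smooth cutoff to $|\ell|M_2/n\asymp R$, with negligible error. Thus $|\ell|\asymp\Lambda:=RN/M_2$, and we treat each sign of $\ell$ separately. The integral in \eqref{eq:poisson}, divided by $n$, equals
\[
\frac1{|\ell|}\Big(\frac n{|\ell|}\Big)^{i\tau}\mathcal J_\tau\Big(\frac{|\ell|M_2}n\Big),\qquad
\mathcal J_\tau(y)=\int f(v/y)v^{i\tau}e(-v\operatorname{sgn}\ell)\,dv .
\]
Applying $y\,d/dy$ merely replaces $f$ by another such function. The second derivative test therefore gives $y^j\mathcal J_\tau^{(j)}(y)\ll_jR^{1/2}$ for $y\asymp R$. The remaining oscillating factors combine to
\[
\Big(\frac{an^2}{k|\ell|}\Big)^{i\tau}=\Big(\frac x{4\pi}\Big)^{-2i\tau},\qquad x=\frac{4\pi\sqrt{k|\ell|}}{bn_2\sqrt a}.
\]
Here $x^2\asymp KR/MN\ll U^3T^{4\eps-1}\ll1$, since $\theta>2/3$.

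Insert a smooth function of $x$ equal to $1$ on this range. Apply Mellin inversion to the truncated function $R^{-1/2}\mathcal J_\tau$, and to $n_2/N_2$ times the weight of $n_2$. Then express $n_2$ in terms of $x$. Both Mellin transforms decay rapidly, uniformly in $\tau$. For fixed Mellin variables we obtain coefficients in $k$ and $\ell$ that are $O(T^\eps)$ and independent of $\tau$.

Lemma \ref{lem:kuz}, applied to each of the $O(Q)$ pairs $(a,b)$, now gives
\begin{align*}
\int_{R\le|\tau|\le2R}|\Sigma(\tau)|\,d\tau
&\ll T^{O(\eps)}Q\cdot\frac{R^{1/2}NA^{1/2}}\Lambda\cdot R^{-1/2}\Big(R^2+\frac KQ\Big)^{1/2}\Big(R^2+\frac\Lambda Q\Big)^{1/2}(K\Lambda)^{1/2}\\
&=T^{O(\eps)}(KMN)^{1/2}\,QR^{-1/2}\Big(R^2+\frac KQ\Big)^{1/2}\Big(R^2+\frac\Lambda Q\Big)^{1/2}.
\end{align*}
We have $K/Q\ll U^2T^{\eta+3\eps}$, and $\Lambda/Q\le R$ by \eqref{eq:orient}. So the bound is $O(T^{\eta}(KMN)^{1/2}QU^{3/2})$. Since $QU^{3/2}\ll T^{1/2-\delta}$, summing over dyadic $R$ proves \eqref{eq:goal}.

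\emph{The low range, with $Q\le T^{7/40}$.} By Weil's bound and the bound for Ramanujan sums, \eqref{eq:poisson} is $O\big(T^{O(\eps)}(k,n)(M_2/n+n^{1/2})\big)$. Hence $\Sigma(\tau)\ll T^{O(\eps)}K(M+AN^{3/2})$, and
\[
\frac{\Sigma(\tau)}{(TKMN)^{1/2}}\ll T^{-1+O(\eps)}(M+AN^{3/2}).
\]
By \eqref{eq:orient}, $AN^{3/2}\ll T^{3/4+\eta}Q^{11/8}\le T^{317/320+\eta}$. Together with $M\ll T^{5/6}$, this suffices.

\emph{The low range, with $Q>T^{7/40}$.} By symmetry assume $K_1\le K_2$. We use Lemma \ref{lem:watt} with $V=M_2$ and $P=N_2$. Choose $\eps_1$ small in terms of $\eta$, and then $\eps$ so small that the twists by $\tau$ cost $O(T^{\eps_1})$. The hypotheses of the lemma hold, because
\[
X=(MN/K)^{1/2}\gg T^{1/2-2\eps},\qquad K\ll QT^{2\eta},\qquad K_1^2K_2\le K^{3/2},\qquad BN_2/M_2\le Q^{1/2}.
\]
By \eqref{eq:orient} we have $K_1N_2^2/(A^3B^2)\ll T^{1+2\eta}/Q^2$. Also $Q\ll T^{1/2-\delta}$ and $(TKMN)^{1/2}=T^{1/2}KX$. Therefore
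\[
\frac{\Sigma(\tau)}{(TKMN)^{1/2}}\ll T^{3\eta}\Big(\frac MT+\frac Q{T^{1/2}}\Big)\Big(\frac T{Q^2}\Big)^{1/4}\ll T^{3\eta}\big(T^{-1/240}+T^{-\delta/2}\big).
\]
This completes case (a).

\subsection{Proof in case (b)}
Fix $n$ and sort the terms by $g=(k,n)$, using \eqref{eq:split} to distribute $g$ between $k_1$ and $k_2$. With $q=n/g$ we have
\[
\mathbf 1_{(k/g,\,q)=1}\,e\Big(\pm\frac{k\bar m}n\Big)=\frac1{\phi(q)}\sum_{\psi\bmod q}\mathfrak g(\bar\psi)\psi(\pm k/g)\bar\psi(m).
\]
Here $\phi$ is Euler's function and $\mathfrak g$ is the Gauss sum. We have $|\mathfrak g|\le q^{1/2}$, and $|\mathfrak g|\le1$ for the principal character.

The sums over $k_1,k_2,m_1,m_2$ now factor. Consider one of them, with a weight of size $X$ and possibly a condition of coprimality to $n$. Mellin inversion bounds it by
\[
\ll T^\eps X^{1/2}\int\frac{|L(\half+iv\pm i\tau,\psi')|}{(1+|v|)^{10}}\,dv+\mathbf 1_{\psi\text{ principal}}\,X(1+|\tau|)^{-J},
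\]
where $\psi'$ is $\psi$ or $\bar\psi$. The last term is negligible in the high range. In the low range we bound the whole contribution of the principal characters trivially. It is $O(T^{O(\eps)}KM)$, whose ratio to $(TKMN)^{1/2}$ is $O(MT^{-1+O(\eps)})$.

For all other terms we use H\"older's inequality and the fourth moment bound
\[
\sum_{\psi\bmod q}\int_{-R}^R|L(\half+iv,\psi)|^4\,dv\ll(qR)^{1+\eps}\qquad(R\ge2),
\]
which follows from \cite[Theorem 10.1]{Mont}. These terms contribute
\[
\ll T^{O(\eps)}N^{3/2}U(KM)^{1/2}=T^{O(\eps)}\frac{NU}{T^{1/2}}(TKMN)^{1/2}.
\]
Since $NU\ll T^{1/2-\delta}$, the proposition follows.\qed

\section{Amplified moments: proof of Theorem \ref{thm:spec}}\label{sec:amp}

Take $F$ from Lemma \ref{lem:limit}. The function $F-F_0$ is real, symmetric and translation invariant. Its spectrum therefore lies in the hyperplane $\sum y_j=0$, and is invariant under permutations and under $y\mapsto-y$. So it suffices to exclude each point of this hyperplane that has $y_1\ge\dots\ge y_6$ and satisfies, for some $\delta>0$,
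\[
\text{(a)}\quad y_1-y_6>\alpha+\delta\qquad\text{or}\qquad\text{(b)}\quad y_5+y_6<-\beta-\delta .
\]
The ordering gives $y_1-y_6\le2y_1+4y_2\le3(y_1+y_2)$, and similarly $y_1-y_6\le-3(y_5+y_6)$. It also gives $-(y_5+y_6)\le2(y_1+y_2)$. Since $\alpha,\beta>1/2$, in both cases we have
\begin{equation}\label{eq:supp}
y_1+y_2>\tfrac16,\qquad y_5+y_6<-\tfrac16,\qquad y_2-y_5>-\eta,
\end{equation}
with $\eta$ as in Proposition \ref{prop:kl}.

Choose a cube about $y$ on which \eqref{eq:supp} and the relevant one of (a), (b) remain true. Products $f_1(y_1)\cdots f_6(y_6)$ span a dense space of test functions on this cube. It is therefore enough to prove that, for all real $u_3,u_4$,
\begin{equation}\label{eq:target}
\int(F-F_0)(u)\prod_{j\in\{1,2,5,6\}}\hat f_j(u_j)\,du_j=0 .
\end{equation}
A common translation of the shifts multiplies each $f_j$ by an exponential, which does not change its support. So we may take $u_4=0$, and by continuity $u_3\ne0$. Put $z_3=iu_3$, $z_4=0$ and $\gamma=z_3/L$.

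By Lemma \ref{lem:poly} and H\"older's inequality, the contribution of $F$ to \eqref{eq:target} is the limit of
\begin{equation}\label{eq:amp}
\frac{e^{z_3/2}}{\mathcal N}\sum_{m_1,m_2,n_1,n_2}\frac{\mathbf f}{\sqrt{mn}}\int w(t)\zeta(s+\gamma)\zeta(1-s)\Big(\frac nm\Big)^{it}dt,
\end{equation}
where now $m=m_1m_2$, $n=n_1n_2$ and
\[
\mathbf f=f_1\Big(\frac12-\frac{\log m_1}L\Big)f_2\Big(\frac12-\frac{\log m_2}L\Big)f_5\Big(\frac{\log n_2}L-\frac12\Big)f_6\Big(\frac{\log n_1}L-\frac12\Big).
\]
On the support of $\mathbf f$ we have $m,n\le T^{5/6}$ and $m_2n_2\le T^{1+\eta}$. In addition, $m_1n_1\le T^{1-\alpha-\delta}$ in case (a), and $n\le T^{1-\beta-\delta}$ in case (b). We apply Lemma \ref{lem:second} to $m'=m/g$ and $n'=n/g$, where $g=(m,n)$.

\subsection{The error terms}
We show that the sum
\begin{equation}\label{eq:err}
\sum_{m_1,m_2,n_1,n_2}\frac{\mathbf f\cdot(n')^{-\gamma}}{gm'n'}\sum_k\sigma_\gamma(k)e\Big(\pm\frac{k\overline{m'}}{n'}\Big)W_\pm\Big(\frac k{m'n'}\Big)
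\end{equation}
is $O(HT^{-\eta/2})$. Let
\[
\Psi(z)=\frac1{\sqrt\pi}\int_{-2T^\eps}^{2T^\eps}e^{(z-iv)^2}\,dv .
\]
This function is entire and bounded in fixed vertical strips. There it decays like a Gaussian for $|\Im z|\ge3T^\eps$, while $1-\Psi$ is negligible for $|\Im z|\le T^\eps$.

Insert $\Psi$ and $1-\Psi$ into the integral defining $W_\pm$, to write $W_\pm=W^{\rm low}+W^{\rm high}$. Moving the contour to the right and using \eqref{eq:Gbounds} gives
\[
W^{\rm low}(x)\ll H\Big(\frac{T^{2\eps}}{Tx}\Big)^J,\qquad W^{\rm high}(x)\ll H\Big(\frac{U^2}{Tx}\Big)^J.
\]

For each $g$, apply \eqref{eq:split} to both $g\mid m_1m_2$ and $g\mid n_1n_2$. This gives $O(T^\eps)$ sums in which
\[
m'=d_1m_1'm_2',\qquad n'=d_2n_1'n_2',\qquad(m',n')=1 .
\]
Here $d_1m_1'\le m_1$ and $m_2'\le m_2$, and likewise for $n$. Write $\sigma_\gamma(k)=\sum_{k_1k_2=k}k_1^\gamma$, and apply a smooth dyadic partition of unity to the six variables. Each piece satisfies the hypotheses of Proposition \ref{prop:kl}. The bounds above restrict $K$ to the low or the high range, according to the part of $W_\pm$ in question.

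In each piece move the contour to $z=\half+i\tau$. On this line $\mathcal G(z)\Gamma_\pm(z)\ll HT^{-1/2}(1+|\tau|/U)^{-J}$. Up to a negligible error, the piece is
\[
\ll\frac Hg(TKMN)^{-1/2}\int|\Sigma(\tau)|\,d\tau\ll\frac{HT^{-\eta}}g,
\]
the integral being taken over the corresponding range of $\tau$. Summing over the pieces and over $g\le T$ proves the bound for \eqref{eq:err}.

\subsection{The main terms}
Insert $f_j(y)=\frac1{2\pi i}\int\tilde f_j(z_j)e^{z_jy}\,dz_j$ on the lines
\begin{equation}\label{eq:lines}
\Re z_1=2,\qquad\Re z_2=1,\qquad\Re z_5=-1,\qquad\Re z_6=-2 .
\end{equation}
The first main term of Lemma \ref{lem:second} leads to the absolutely convergent series
\[
\zeta(1+\gamma)\sum_{m_1,m_2,n_1,n_2}\frac{m_1^{-z_1/L}m_2^{-z_2/L}n_2^{z_5/L}n_1^{z_6/L}(n')^{-\gamma}}{[m,n]}
=\mathcal A(z/L)\prod_{j\le3<k}\zeta\Big(1+\frac{z_j-z_k}L\Big).
\]
Comparing the coefficients of $1/p$ shows that the Euler product $\mathcal A$ converges absolutely and uniformly when its arguments have small real parts. Since $\sum_{\max(i,j)=\ell}(i+1)(j+1)=(\ell+1)^3$, we have
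\[
\mathcal A(0)=\prod_p\Big(1-\frac1p\Big)^8\sum_{\ell\ge0}\frac{(\ell+1)^3}{p^\ell}=a_3 .
\]
Each of the nine zeta factors is $O(L)$ on the lines \eqref{eq:lines}, and is asymptotic to $L/(z_j-z_k)$ for fixed $z$. By dominated convergence, the contribution to \eqref{eq:amp} tends to
\begin{equation}\label{eq:GI}
\frac1{(2\pi i)^4}\int G_I(z)\prod_{j\in\{1,2,5,6\}}\tilde f_j(z_j)\,dz_j
\end{equation}
with $I=\{1,2,3\}$. For the second main term we use $\mathcal G(\gamma)\sim e^{-z_3}\int w$. The same computation, with $z_3$ and $z_4$ interchanged, gives \eqref{eq:GI} with $I=\{1,2,4\}$.

By Lemma \ref{lem:model}, we may also move the contours to \eqref{eq:lines} in the contribution of $F_0$ to \eqref{eq:target}. That contribution is then the sum of \eqref{eq:GI} over all twenty sets $I$. It remains to show that the other eighteen terms vanish.

Suppose that $I$ omits $1$ or $2$. Move $z_1$ and $z_2$ to the right together by a distance $R$. No pole is crossed, and $G_I$ stays bounded. By \eqref{eq:supp}, the integral of $|\tilde f_1\tilde f_2|$ is $O(R^{O(1)}e^{-R/6})$. Letting $R\to\infty$ shows that the term is zero. If $I$ contains $5$ or $6$, move $z_5$ and $z_6$ to the left in the same way. This proves \eqref{eq:target}, and with it Theorem \ref{thm:spec}.\qed

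\section{Deduction of lower bounds for moments}\label{sec:ded}

For $\nu\in\{0,1,2\}^3$ put $r=\nu_1+\nu_2+\nu_3$. In the notation of \eqref{eq:hciz}, let
\[
P_\nu(\lambda)=h_0(\lambda)\,\E\prod_{j=1}^3(\half-Y_{jj})^{\nu_j}.
\]
This is a polynomial in $\lambda$. Define
\[
\mathcal U_\theta=\{\lambda\in\Omega:\ \lambda_1-\lambda_3\le\alpha,\quad\lambda_1+\lambda_2\le\beta,\quad\lambda_2+\lambda_3\ge-\beta\}.
\]

\begin{prop}\label{prop:proj}
Fix $2/3<\theta\le1$. Uniformly for $T^\theta\le H\le T$ we have
\[
\int_T^{T+H}\prod_{j=1}^3|\zeta^{(\nu_j)}(s)|^2\,dt\ge\Big(9!\int_{\Omega\setminus\mathcal U_\theta}P_\nu^2\,d\lambda+o(1)\Big)c_3H(\log T)^{9+2r}.
\]
\end{prop}

\begin{proof}
For any $\theta'<\theta$ we can tile $[T,T+H]$, apart from a length $o(H)$, by intervals $[T',T'+T'^{\theta'}]$. The constant is continuous in $\theta$. So we may assume that $\theta<1$ and $H=T^\theta$. Suppose that the bound fails by a fixed amount on a sequence of $T$. On this sequence the left side is $O(HL^{9+2r})$.

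We first check \eqref{eq:hyp}. Differentiating $\zeta(s)=e^{-i\vartheta}Z$ gives
\[
|\zeta'(s)|\ge\vartheta'|Z|,\qquad\Re\big(e^{i\vartheta}\zeta''(s)\big)=\vartheta'^2Z-Z''.
\]
Let $w_1$ be a weight of the same type as $w$, equal to $1$ on the interval in \eqref{eq:hyp}. Put $S=\int w_1Z^6$; we may assume $S\ge H$. Integration by parts and Weyl's bound give
\[
\int w_1Z^5(\vartheta'^2Z-Z'')=\int w_1(\vartheta'^2Z^6+5Z^4Z'^2)-\frac16\int w_1''Z^6\gg L^2S .
\]
H\"older's inequality then yields $L^{4j}S\ll\int w_1|Z|^{6-2j}|\zeta''|^{2j}$ for $0\le j\le3$. Together with $|\zeta'|\gg L|Z|$, this bounds $L^{2r}S$ by a multiple of the joint moment. Thus \eqref{eq:hyp} holds, and we pass to the subsequence of Theorem \ref{thm:spec}.

For $f,g\in C_c^\infty(\R^3)$ put
\[
\langle f,g\rangle_F=\iint\hat f(u)\overline{\hat g(u')}F(u,u')\,du\,du',\qquad h[f]=\int\hat f(u)h_{iu}\,du .
\]
The form is Hermitian and positive semidefinite. By Lemma \ref{lem:model}, its analogue for $F_0$ is
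\[
\langle f,g\rangle_{F_0}=\int_\Omega h[f]\overline{h[g]}\,d\lambda .
\]
Take $f=\varphi_{\nu_1}\otimes\varphi_{\nu_2}\otimes\varphi_{\nu_3}$. Then $h[f]=P_\nu$ by \eqref{eq:hciz}, and Lemma \ref{lem:poly} gives
\[
\langle f,f\rangle_F=\lim\frac1{\mathcal NL^{2r}}\int w(t)\prod_{j=1}^3|\zeta^{(\nu_j)}(s)|^2\,dt .
\]

Let $\psi$ be a real smooth function with compact support in the open set $\Omega\setminus\mathcal U_\theta$. The amplifier is given by
\[
g=(\partial_1-\partial_2)(\partial_1-\partial_3)(\partial_2-\partial_3)\psi .
\]
Since $\hat g(u)=\Delta(iu)\hat\psi(u)$, the function $h[g]$ is the alternating sum of the six permutations of $\psi$. On $\Omega$ this equals $\psi$.

By Theorem \ref{thm:spec}, the set $(\operatorname{supp}g)\times\R^3$ does not meet the spectrum of $F-F_0$. Hence $\langle g,\cdot\rangle_F=\langle g,\cdot\rangle_{F_0}$. The inequality $\langle f-g,f-g\rangle_F\ge0$ now reads
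\[
\langle f,f\rangle_F\ge2\int_\Omega\psi P_\nu\,d\lambda-\int_\Omega\psi^2\,d\lambda .
\]
Letting $\psi\to P_\nu$ in $L^2(\Omega\setminus\mathcal U_\theta)$ gives $\langle f,f\rangle_F\ge\int_{\Omega\setminus\mathcal U_\theta}P_\nu^2$. If $\delta_0$ and $\Phi$ are chosen with $\int\Phi$ close enough to $1$, this contradicts our supposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $\nu=0$, so that $P_\nu=h_0$. Put $x=\lambda_1-\lambda_2$ and $v=\lambda_1-\lambda_3$. Then
\begin{equation}\label{eq:gap}
9!\int_0^vh_0^2\,dx=\frac{9!}4\int_0^vx^2(v-x)^2v^2\,dx=3024\,v^7 .
\end{equation}
For fixed $x$ and $v$, the condition $\lambda\in\Omega$ confines $\lambda_2$ to an interval of length $1-v$. Hence
\[
9!\int_\Omega h_0^2\,d\lambda=3024\int_0^1v^7(1-v)\,dv=42 .
\]
The two conditions involving $\beta$ confine $\lambda_2$ to an interval of length $\beta-v/2$. Therefore
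\[
9!\int_{\mathcal U_\theta}h_0^2\,d\lambda\le3024\int_0^\alpha v^7\min\Big(1-v,\ \beta-\frac v2\Big)dv .
\]
The second entry is the smaller when $v\le2\theta-1$, and $2\theta-1\ge\alpha$ exactly when $\theta\ge6/7$. Using $\beta=(1+4\alpha)/6$, we find that the right side equals $42-C(\theta)$ in both ranges. Proposition \ref{prop:proj} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:joint}}
By Lemma \ref{lem:model}, the number $\mathfrak m_\nu=9!\int_\Omega P_\nu^2$ is the constant predicted by \eqref{eq:G}. It can be evaluated as follows. Let $\ell$ run over the integer triples $\ell_1>\ell_2>\ell_3\ge0$ with sum $r+3$. Let $\mathcal K_{\ell,\nu}$ be the coefficient of $z^\nu$ in the Schur polynomial $\det(z_j^{\ell_k})/\Delta(z)$. Expanding \eqref{eq:hciz} for the matrix $\half-Y$, and applying the identities of Andr\'eief and Cauchy, gives
\[
\mathfrak m_\nu=9!\sum_{\ell,\ell'}\frac{\pi_\ell\,\pi_{\ell'}}{\prod_{j,k}(\ell_j+\ell_k'+1)},\qquad
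\pi_\ell=\mathcal K_{\ell,\nu}\,\Delta(\ell)\prod_{j=1}^3\frac{\nu_j!}{\ell_j!}.
\]
These are the values in the last column of the table.

We now bound the loss $9!\int_{\mathcal U_1}P_\nu^2$, for which $\alpha=\beta=1/2$. Put $\sigma=(\lambda_1+\lambda_2+\lambda_3)/3$ and $\mu=\half-\sigma$. We have $\lambda_1+\lambda_2\ge2\sigma+v/3$ and $\lambda_2+\lambda_3\le2\sigma-v/3$. So on $\mathcal U_1$,
\[
|\sigma|\le\tfrac14,\qquad2v\le\min(1,\ 3-12|\sigma|).
\]
By \eqref{eq:gap}, the measure $9!\,h_0^2\,d\lambda$ on $\mathcal U_1$ has density at most $\frac{189}{128}\min(1,3-12|\sigma|)^8$ with respect to $\sigma$. Treating $|\sigma|\le1/6$ and the two tails separately, we obtain
\[
9!\int_{\mathcal U_1}h_0^2\,\mu^{2r}\,d\lambda\le E_r:=\frac{189}{128}\bigg(\frac{2^{2r+1}-1}{(2r+1)3^{2r+1}}+\frac{(3/4)^{2r}+3^{-2r}}{108}\bigg).
\]
The numbers $E_1,\dots,E_6$ are less than
\[
0.137,\qquad0.0422,\qquad0.0148,\qquad0.00564,\qquad0.00233,\qquad0.00102 .
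\]

The variables $X_j=\half-Y_{jj}$ are non-negative and exchangeable, and their sum is $3\mu$. We claim that $\E\prod X_j^{\nu_j}\le\kappa_\nu\mu^r$ on $\mathcal U_1$, with the following constants.
\begin{itemize}
\item If the $\nu_j$ differ by at most one, the symmetrisation of $\prod X_j^{\nu_j}$ is a product of elementary symmetric means. Maclaurin's inequality gives $\kappa_\nu=1$.
\item For $\nu=(0,0,2)$ we have $\E X_1^2=\mu^2+\frac1{12}\sum(\lambda_j-\sigma)^2\le\mu^2+\frac1{72}$. Since $\mu\ge1/4$, we may take $\kappa_\nu=11/9$.
\item For $\nu=(0,2,2)$, label the variables so that $X_1$ is the largest. Then
\[
\sum_{j<k}X_j^2X_k^2\le X_1^2(X_2+X_3)^2\le(3\mu)^4/16,
\]
so we may take $\kappa_\nu=27/16$.
\end{itemize}
The constant in Proposition \ref{prop:proj} at $\theta=1$ is therefore at least $\mathfrak m_\nu-\kappa_\nu^2E_r$. In each of the eight cases this is strictly larger than $C_\nu$. By continuity, the constant still exceeds $C_\nu$ at some $\theta_0<1$. The statement for $[0,T]$ follows by summing over dyadic intervals.\qed

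\end{document}
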